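\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\zb}{{\bar z}}
\newcommand{\Hess}{\operatorname{Hess}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Elliptic Affine Spheres, the Poincar\'e Metric and the ``Y'' Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Loftin, Yau and Zaslow that
there are elliptic affine sphere structures on the thrice-punctured
sphere, and hence semi-flat Calabi-Yau metrics near the ``Y'' vertex.
A substitution involving the Poincar\'e metric absorbs the three
singularities. The resulting equation has constant barriers, and it is
solved by iterating one explicit positive integral operator. The same
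substitution shows that there is a sharp threshold for the size of the
cubic differential, and that it lies strictly below the value originally
claimed.
\end{abstract}

\maketitle

\section{Introduction}

Which metrics can the base of a special Lagrangian torus fibration carry
near its singular set? The picture of Strominger, Yau and Zaslow
\cite{syz} suggests that a maximally degenerating Calabi-Yau threefold
collapses to an affine three-manifold, singular along a trivalent graph.
Off the graph the metric should be \emph{semi-flat Calabi-Yau}: in affine
coordinates it is the Hessian of a potential $\Phi$ with
$\det\Phi_{ij}=1$. One therefore wants such metrics on a ball with a
``Y'' removed.

Loftin, Yau and Zaslow \cite{lyz,err} obtained them as cones over
elliptic affine spheres. Let $U$ be a cubic differential on $\cp^1$ which
is holomorphic apart from exactly three poles, each of order two. Let $M$
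be the complement of the poles, and measure the size of $U$ by
$$a(U)=\int_M|U|^{2/3}<\infty .$$
(We write $U$ both for the differential and for its coefficient in a
local coordinate $z$.) The problem is to find a conformal metric
$h=e^\psi|dz|^2$ on $M$ satisfying
\begin{equation}\label{eas}
\psi_{z\zb}+|U|^2e^{-2\psi}+\tfrac12e^\psi=0
\end{equation}
and such that, in a coordinate $w$ centered at any pole,
\begin{equation}\label{asym}
h\asymp\frac{\bigl|\log|w|^2\bigr|}{|w|}\,|dw|^2\qquad\text{as }w\to0 .
\end{equation}
Here $\asymp$ means that the ratio lies between two positive constants.
Our aim is a simple proof of their theorem, in the following form.

\begin{thm}\label{main}
There is a constant $\delta>0$ such that the following hold whenever
$a(U)\le\delta$.
\begin{enumerate}
\item[(i)] Equation \eqref{eas} has a smooth solution $h$ on $M$
satisfying \eqref{asym}.
\item[(ii)] The cone $M\times\R_+$ has an affine structure, with
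monodromy in $\mathbf{SL}(3,\R)$, for which $\Phi=r^2/2$ satisfies
$\Hess\Phi=dr^2+r^2h$ and $\det\Phi_{ij}=1$.
\item[(iii)] The scalar curvature of the cone is positive and tends to
infinity at each of the three missing rays. Cones with different values
of $a(U)$ are not isometric, nor are their subsets $\{r<1\}$.
\end{enumerate}
\end{thm}

This contains both Theorem $2'$ and the Main Result of \cite{err}; see
Section \ref{vertex}. The hypothesis is explicit. If $\lambda^2|dz|^2$ is
the Poincar\'e metric of $M$, then $a(U)\le\delta$ will mean exactly that
$\sup_M|U|/\lambda^3\le1/(6\sqrt3)$.

The original variational argument \cite[Theorem 2]{lyz} claimed a
solution precisely when $a(U)<\pi\sqrt[3]{2}/3$. The erratum \cite{err}
reports a gap in that argument and proves existence for sufficiently
small $a(U)$ instead. The original range cannot be recovered, as our
second result shows.

\begin{thm}\label{threshold}
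There is a constant $\delta_*$, with
$\delta\le\delta_*<\pi\sqrt[3]{2}/3$, such that if $a(U)<\delta_*$ then
conclusions {\rm(i)--(iii)} hold, while if $a(U)>\delta_*$ then
\eqref{eas} has no smooth solution on $M$, whatever its behavior at the
poles.
\end{thm}

The only earlier proof of (i) that we know is the one in \cite{err}. It
passes to a four-fold branched cover, builds a lower barrier from the
calculations of \cite{loftin04} and an upper barrier by solving a Poisson
equation, solves equivariant Dirichlet problems on an exhaustion, and
extracts a limit by a diagonal argument. In the proof below the barriers
are the numbers $0$ and $\frac12\log3$, and there is no branched cover,
boundary value problem or compactness argument. We use only the classical
description of the Poincar\'e metric of $M$ and interior elliptic
regularity.

There are other constructions of Monge-Amp\`ere metrics near a ``Y'',
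which do not produce solutions of \eqref{eas}. A second argument in
\cite{err} uses hyperbolic affine spheres, quoting an earlier existence
theorem of Loftin. Heller, Ouyang and Pedit \cite{hop} use parabolic
Higgs bundles to find hyperbolic affine spheres with monodromy in
$\mathbf{SL}(3,\Z)$. Mooney \cite{mooney} obtains Y-shaped singular sets
from an obstacle problem. Radial solutions of \eqref{eas} are related to
Painlev\'e III by Dunajski and Plansangkate \cite{dp}.

The paper is arranged as follows. Section 2 recalls how a solution of
\eqref{eas} yields a Monge-Amp\`ere cone. Section 3 records what we need
from hyperbolic geometry. Theorem \ref{main} is proved in Section 4.
Section 5, which is not needed for Theorem \ref{main}, proves Theorem
\ref{threshold}.

\begin{rem}
Without its last term, \eqref{eas} is the equation of a parabolic affine
sphere, and it says that $4|U|^2e^{-2\psi}|dz|^2$ has curvature $-1$.
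This observation is credited to Bryant in \cite[\S5.2]{lyz}, and Haydys
and Xu \cite{hx} develop it into a correspondence between special
K\"ahler structures and hyperbolic metrics. Our step is to apply this
substitution to the full equation \eqref{eas}, with the \emph{complete}
hyperbolic metric as background. The result resembles the equation for
minimal Lagrangian surfaces in $\mathbb{CH}^2$. On closed surfaces,
Loftin and McIntosh \cite{lm} solve that equation for small data using
constant barriers, and Huang, Loftin and Lucia \cite{hll} study its range
of solvability. Monotone iteration is classical \cite{sattinger} and is
also used in \cite{err}.
\end{rem}

\section{Affine Spheres and Monge-Amp\`ere Cones}

The following combines the developing map of Simon and Wang \cite{sw}
with the cone construction of Baues and Cort\'es \cite{bc}. We include
the computation.

\begin{prop}\label{cone}
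If $h$ is a smooth solution of \eqref{eas} on $M$, then conclusion
{\rm(ii)} of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
On the universal cover $\widetilde M$, consider the linear system
\begin{equation}\label{system}
f_{zz}=\psi_zf_z+Ue^{-\psi}f_\zb,\qquad f_{z\zb}=-\tfrac12e^\psi f
\end{equation}
for a real function $f$. It does not depend on the choice of $z=x+iy$,
since $(f_{zz}-\psi_zf_z)\,dz^2$ is the $(2,0)$ part of the Hessian of
$f$ with respect to $h$. Differentiating the right-hand sides, and using
\eqref{system} and its conjugate, gives
$$(f_{zz})_\zb-(f_{z\zb})_z
=\bigl(\psi_{z\zb}+|U|^2e^{-2\psi}+\tfrac12e^\psi\bigr)f_z=0 .$$
By the Frobenius theorem the solutions form a three-dimensional space,
parametrized by the values of $f,f_x,f_y$ at a point. Choose a basis and
regard it as a map $f:\widetilde M\to\R^3$. By \eqref{system} the
function $e^{-\psi}\det(f,f_x,f_y)$ is constant. It is nonzero, and we
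scale the basis to make it $1$. Deck transformations preserve both the
system and this normalization, so they act on $f$ through
$\mathbf{SL}(3,\R)$.

Put $X(z,r)=rf(z)$. Then
\begin{equation}\label{jac}
\det(X_r,X_x,X_y)=r^2e^\psi\neq0 ,
\end{equation}
so $X$ supplies the required affine charts. In these charts
$$\Hess\Phi(X_\alpha,X_\beta)
=\partial_\alpha\partial_\beta\Phi-d\Phi(X_{\alpha\beta}),
\qquad\alpha,\beta\in\{r,z,\zb\}.$$
For $\Phi=r^2/2$ we have $d\Phi(f)=r$ and $d\Phi(f_z)=d\Phi(f_\zb)=0$. By
\eqref{system}, the $rr$, $rz$, $zz$ and $z\zb$ components of $\Hess\Phi$
are therefore $1$, $0$, $0$ and $\frac12r^2e^\psi$. That is,
$\Hess\Phi=dr^2+r^2h$. The volume density of this metric is $r^2e^\psi$,
which equals the Jacobian \eqref{jac}. Hence $\det\Phi_{ij}=1$.
\end{proof}

The surface $f(\widetilde M)$ is the elliptic affine sphere with affine
metric $h$ and Pick form $U$.

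\section{The Poincar\'e Metric}

\subsection{Cusps}\label{cusps}

The elliptic modular function identifies $M$ with the quotient of the
hyperbolic plane $\HH$ by the congruence group $\Gamma(2)$
\cite[Ch.~7]{ahlfors}. Let $g=\lambda^2|dz|^2$ be the induced complete
metric of curvature $-1$. From now on $\Delta=4\lambda^{-2}\partial_z
\partial_\zb$ and $dA$ are its Laplacian and area form. The curvature
condition reads $\Delta\log\lambda=1$, and the total area is $2\pi$. Each
puncture is a cusp: in a suitable holomorphic coordinate $w$ centered
there,
\begin{equation}\label{cusp}
\lambda=\frac1{|w|\log(1/|w|)} .
\end{equation}

\subsection{A Green's Function}

The operator $2-\Delta$ on $\HH$ has an elementary fundamental solution,
given by the Legendre function
$$Q(s)=\frac s2\log\frac{s+1}{s-1}-1
=\sum_{n=1}^\infty\frac{s^{-2n}}{2n+1},\qquad s>1 .$$
For a bounded measurable function $\phi$ on $\HH$, set
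$$G\phi(p)=\frac1{2\pi}\int_{\HH}
Q\bigl(\cosh d(p,p')\bigr)\,\phi(p')\,dA(p') .$$

\begin{lem}\label{green}
The operator $G$ preserves order and commutes with isometries. Moreover
$G1=\frac12$, and $(2-\Delta)G\phi=\phi$ in the sense of distributions.
\end{lem}

\begin{proof}
The kernel is positive and depends only on distance. In polar coordinates
about $p$, with $s=\cosh d$, we have $dA=ds\,d\theta$. Thus
$$G1=\int_1^\infty Q\,ds=\sum_{n=1}^\infty\frac1{(2n-1)(2n+1)}=\frac12 .$$
On radial functions $\Delta=\frac d{ds}(s^2-1)\frac d{ds}$. The function
$$(s^2-1)Q'=\frac{s^2-1}2\log\frac{s+1}{s-1}-s$$
has derivative $2Q$ and tends to $-1$ as $s\to1$. So $(2-\Delta)Q=0$ away
from $p$, and the flux of $\nabla Q$ through small circles about $p$
tends to $-2\pi$. Green's identity now gives $G(2-\Delta)\chi=\chi$ for
test functions $\chi$. The last assertion follows by the symmetry of the
kernel and Fubini's theorem.
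\end{proof}

We identify functions on $M$ with $\Gamma(2)$-invariant functions on
$\HH$. Since $G$ commutes with isometries, it acts on bounded measurable
functions on $M$.

\section{Elliptic Affine Spheres over the Thrice-Punctured Sphere}

\subsection{Removing the Singularities}

The bundle of cubic differentials on $\cp^1$ has degree $-6$, so $U$ has
no zeros. We may therefore write any conformal metric on $M$ as
$e^\psi|dz|^2$ with
\begin{equation}\label{subst}
e^\psi=\frac{2|U|}\lambda\,e^u ,
\end{equation}
where $u$ is a function on $M$. Define another function on $M$ by
$$q=\frac{4|U|}{\lambda^3}>0 .$$
Since $\log|U|$ is harmonic, $\Delta\psi=\Delta u-1$. Multiplying
\eqref{eas} by $4\lambda^{-2}$ thus turns it into
\begin{equation}\label{ueq}
\Delta u-1+e^{-2u}+q\,e^u=0 .
\end{equation}
Near a pole $|U|\asymp|w|^{-2}$, so \eqref{cusp} gives
\begin{equation}\label{decay}
\frac{|U|}\lambda\asymp\frac{\bigl|\log|w|\bigr|}{|w|},\qquad
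q\asymp|w|\,\bigl|\log|w|\bigr|^3\longrightarrow0 .
\end{equation}
Hence $q$ is bounded, and \eqref{asym} says precisely that $u$ is
bounded.

\subsection{Existence}

Rewrite \eqref{ueq} as
$$(2-\Delta)u=F(u),\qquad F(t)=2t-1+e^{-2t}+q\,e^t .$$
At each point of $M$ we have $F(0)=q>0$, and
$F'(t)=2-2e^{-2t}+qe^t>0$ for $t\ge0$.

\begin{lem}\label{iterate}
Suppose $S\ge0$ is a bounded smooth function on $M$ with $GF(S)\le S$.
Then \eqref{ueq} has a smooth solution on $M$ with $0\le u\le S$.
\end{lem}

\begin{proof}
Put $u_0=0$ and $u_{n+1}=GF(u_n)$. The map $GF$ preserves order on
nonnegative functions and $u_1\ge0$, so induction gives
$0\le u_n\le u_{n+1}\le S$. By monotone convergence the limit satisfies
$u=GF(u)$. By Lemma \ref{green}, $u$ is a bounded distributional solution
of \eqref{ueq}. In particular $\Delta u$ is bounded. Interior $L^p$
regularity gives $u\in C^{1,\alpha}_{\rm loc}$, and Schauder theory then
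shows that $u$ is smooth \cite{gt}.
\end{proof}

\begin{prop}\label{exist}
If $\sup_Mq\le2/(3\sqrt3)$, then \eqref{ueq} has a smooth solution with
$0\le u\le\frac12\log3$.
\end{prop}

\begin{proof}
Take $S=\frac12\log3$. Then $F(S)=2S-\frac23+\sqrt3\,q\le2S$. Since
$G1=\frac12$, we get $GF(S)\le S$, and Lemma \ref{iterate} applies.
\end{proof}

After a M\"obius transformation,
\begin{equation}\label{normal}
U=\frac{c\,dz^3}{z^2(z-1)^2},\qquad c\ne0 .
\end{equation}
The function $q$ is proportional to $|c|$, and $a(U)$ is proportional to
$|c|^{2/3}$. So
$$\delta=a(U)\left(\frac2{3\sqrt3\,\sup_Mq}\right)^{2/3}$$
is a positive constant independent of $U$, and the hypothesis of
Proposition \ref{exist} is equivalent to $a(U)\le\delta$. This proves
part (i) of Theorem \ref{main}, with the global bounds
$$\frac{2|U|}\lambda\le e^\psi\le\frac{2\sqrt3\,|U|}\lambda .$$

\subsection{The Cone over the Sphere}\label{vertex}

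Part (ii) is Proposition \ref{cone}. For (iii), equations \eqref{eas} and
\eqref{subst} show that the Gauss curvature $K=-2e^{-\psi}\psi_{z\zb}$ of
$h$ satisfies
$$K-1=2|U|^2e^{-3\psi}=\frac{e^{-3u}}q>0 .$$
The cone $dr^2+r^2h$ has Ricci tensor $(K-1)h$ and scalar curvature
$R=2(K-1)/r^2$. Since $u$ is bounded and $q\to0$ at the poles, $R$ tends
to infinity at the three rays.

The kernel of the Ricci tensor is spanned by $\partial_r$, and
$|\partial_r\log R|=2/r$. An isometry between two of our cones, or
between their subsets $\{r<1\}$, must therefore preserve $r$. It then
induces an isometry of the two metrics $h$. But $h$ determines $a(U)$,
because
$$\int_M(K-1)^{1/3}\,dA_h=\sqrt[3]2\;a(U) .$$
This completes the proof of Theorem \ref{main}. \qed

\medskip

In polar coordinates, $M\times(0,1)$ is the unit ball of $\R^3$ minus
three radii meeting at the origin. We thus have a continuum of distinct,
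non-flat, semi-flat Calabi-Yau structures on the complement of a ``Y'',
which is the Main Result of \cite{err}. On the tangent bundle, with the
complex coordinates $\zeta^j$ induced by the affine charts, the K\"ahler
metric $\Phi_{jk}\,d\zeta^jd\bar\zeta^k$ has determinant one. It is
therefore Ricci-flat, and its fibers are flat and special Lagrangian.

To recover Theorem $2'$ of \cite{err}, fix any $U$ and any smooth
conformal background metric $h_0$ on $M$ which equals the right side of
\eqref{asym} near the poles. For $0<\epsilon\le(\delta/a(U))^{3/2}$,
apply part (i) to $\epsilon U$ and write $h=e^\eta h_0$. Then $\eta$ is
smooth and bounded, and \eqref{eas} becomes
$$\Delta_{h_0}\eta+4\|\epsilon U\|_{h_0}^2e^{-2\eta}+2e^\eta
-2\kappa_{h_0}=0 ,$$
where $\kappa_{h_0}$ is the curvature of $h_0$. The range of $\epsilon$
depends only on $a(U)$, as that theorem requires.

\begin{rem}
As in \cite{lyz}, no claim is made that the monodromy of these cones is
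integral.
\end{rem}

\section{The Size of the Cubic Differential}

We now prove Theorem \ref{threshold}. Let $u$ be any smooth solution of
\eqref{ueq} on $M$, not necessarily bounded, and put $v=e^{-u}$. Equation
\eqref{ueq} becomes
\begin{equation}\label{veq}
v\,\Delta\log v=v^3-v+q .
\end{equation}
The metric $v^2g$ has curvature $-v^{-2}(1+\Delta\log v)=-1-qv^{-3}$. The
Ahlfors-Schwarz lemma \cite{ahlfors38} states that a smooth conformal
metric on $\HH$ with curvature at most $-1$ is bounded above by the
hyperbolic metric. Hence
$$0<v\le1 .$$
(The lemma is used similarly for special K\"ahler metrics in \cite{swx}.)

\subsection{Nonexistence}

Proposition \ref{exist} asks for a bound on the maximum of $q$. The same
bound on the mean of $q$ is necessary.

\begin{prop}\label{mean}
If \eqref{ueq} has a smooth solution on $M$, then
$$\frac1{2\pi}\int_Mq\,dA\le\frac2{3\sqrt3} .$$
\end{prop}

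\begin{proof}
The maximum of $v-v^3$ on $[0,1]$ is $2/(3\sqrt3)$. So by \eqref{veq},
$$\Delta v\ge v\,\Delta\log v\ge q-\frac2{3\sqrt3} .$$
In a cusp, with $t=\log\log(1/|w|)$ and $\theta=\arg w$, we have
$g=dt^2+e^{-2t}d\theta^2$. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on
$(-\infty,0]$ and to $0$ on $[1,\infty)$. For large $n$, let $\chi_n$ be
$\chi(t-n)$ in each cusp and $1$ elsewhere. Then $\chi_n$ has compact
support, and $\Delta\chi_n$ is uniformly bounded and supported in a set
of area $O(e^{-n})$. Since $0<v\le1$,
$$\int_M\chi_n\Bigl(q-\frac2{3\sqrt3}\Bigr)dA\le\int_M\chi_n\Delta v\,dA
=\int_Mv\,\Delta\chi_n\,dA\longrightarrow0 .$$
The claim follows by dominated convergence.
\end{proof}

Let $\delta_*$ be the supremum of $a(U)$ over all $U$ for which
\eqref{eas} has a smooth solution on $M$. Theorem \ref{main} gives
$\delta_*\ge\delta$. The function $q$ is not constant, by \eqref{decay},
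and it is determined up to scale, by \eqref{normal}. So H\"older's
inequality holds in the form
$$\frac1{2\pi}\int_Mq^{2/3}dA
=k\left(\frac1{2\pi}\int_Mq\,dA\right)^{2/3},$$
with a constant $k<1$ independent of $U$. Since
$\int_Mq^{2/3}dA=4^{2/3}a(U)$, Proposition \ref{mean} gives
$$\delta_*\le k\cdot2\pi\left(\frac1{6\sqrt3}\right)^{2/3}
=k\cdot\frac{\pi\sqrt[3]2}3<\frac{\pi\sqrt[3]2}3 .$$

\subsection{Existence below the Threshold}

We turn a solution for a larger differential into a bounded barrier. This
adapts a truncation idea of Brezis, Cazenave, Martel and Ramiandrisoa
\cite{bcmr}.

\begin{prop}\label{below}
If $a(U)<\delta_*$, then \eqref{ueq} has a bounded smooth solution.
\end{prop}

\begin{proof}
By the definition of $\delta_*$ and \eqref{normal}, there are a number
$\sigma\in(0,1)$ and a smooth function $v$, with $0<v\le1$, which solves
\eqref{veq} with $q/\sigma$ in place of $q$. Put
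$$W=\sigma v+1-\sigma\in[1-\sigma,1] .$$
As a function of $\log v$, the quantity $\log W$ is convex, with
derivative $\sigma v/W$. Therefore
$$W\Delta\log W\ge\sigma v\,\Delta\log v=\sigma(v^3-v)+q\ge W^3-W+q .$$
The last step holds because $x^3-x$ is convex on $[0,1]$ and vanishes at
$1$. Thus $S=-\log W$ is bounded and nonnegative, and
$(2-\Delta)S\ge F(S)$.

The function $D=S-GF(S)$ on $\HH$ is bounded, is smooth by elliptic
regularity, and satisfies $(2-\Delta)D\ge0$. Let $s$ be the hyperbolic
cosine of the distance to a fixed point, so that $(2-\Delta)s=0$. For
$\epsilon>0$ the function $D+\epsilon s$ attains its minimum, and there
$$2(D+\epsilon s)\ge\Delta(D+\epsilon s)\ge0 .$$
Letting $\epsilon\to0$ gives $D\ge0$. Now apply Lemma \ref{iterate}.
\end{proof}

The proofs of (ii) and (iii) used only that $u$ is a bounded smooth
solution. So Theorem \ref{threshold} is proved. \qed

\begin{rem}
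The weak solutions considered in \cite[Theorem 2]{lyz} are locally in
$H_1$ on $M$. They are smooth there, by the Moser-Trudinger inequality
and elliptic regularity. The hypothesis $L<4/27$ of that theorem is
equivalent to $a(U)<\pi\sqrt[3]2/3$. Theorem \ref{threshold} therefore
implies its nonexistence statement, and shows that its existence
statement fails for $\delta_*<a(U)<\pi\sqrt[3]2/3$. We do not compute
$\delta_*$ or decide the case $a(U)=\delta_*$.
\end{rem}

\end{document}
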